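\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfR}{\mathbb R}
\newcommand{\bfC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Entire Graphs of Negative Scalar Curvature]
{Entire Graphs of Uniformly Negative Scalar Curvature in $\bfR^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth entire graphs over $\bfR^3$ whose scalar curvature is at
most $-1$ and tends to $-\infty$ faster than any given rate. Heinz's theorem
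on entire graphs of negative curvature therefore holds only for surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns entire graphs in Euclidean space whose scalar curvature
stays away from zero. For a smooth function $u$ on $\bfR^n$ let
$\kappa_1,\dots,\kappa_n$ be the principal curvatures of its graph in
$\bfR^{n+1}$, and put
\begin{equation}\label{I10}
S[u]=\sum_{i<j}\kappa_i\kappa_j .
\end{equation}
By the Gauss equation the scalar curvature of the graph is $2S[u]$. We ask
whether there is a solution of
\begin{equation}\label{I20}
S[u]\le -1\;\;\mbox{in $\bfR^n$}.
\end{equation}

The inequality $S[u]\ge1$ has no entire solution. It would keep the mean
curvature away from zero, which is excluded by results of Heinz \cite{H},
Chern \cite{C} and Flanders \cite{Fl}. For $n=2$, \eqref{I20} has no solution
either: Heinz \cite{H} proved that $\inf|S[u]|\le 3e^2/r^2$ on every disk of
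radius $r$, and Efimov \cite{E} showed that no complete surface in $\bfR^3$
has Gauss curvature bounded above by a negative constant.

For $n\ge3$, Chern \cite{C} proved that the Ricci curvature of an entire
graph cannot be bounded above by a negative constant. Elbert \cite{El} showed
that \eqref{I20} has no solution with bounded second fundamental form; see
also Hasanis and Vlachos \cite{HV}. Fontenele \cite[Corollary 1.3]{Fo}
weakened this hypothesis to bounded mean curvature, and raised the question
whether it can be dropped. Complete hypersurfaces of constant negative scalar
curvature in $\bfR^4$ were found by Okayasu \cite{O}, but they are not
graphs. We show that the hypothesis cannot be dropped, already for $n=3$.

\begin{theorem}\label{th1}
For every positive continuous function $\lambda$ on $\bfR^3$ there is
$u\in C^\infty(\bfR^3)$ such that
\[ S[u]<-\lambda\;\;\mbox{in $\bfR^3$}. \]
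Consequently \eqref{I20} has a smooth solution if and only if $n\ge3$.
\end{theorem}

The last statement follows from the first by taking cylinders, together with
Heinz's theorem. Theorem \ref{th1} is a special case of an extension theorem.

\begin{theorem}\label{th2}
There is an absolute constant $c_*>0$ with the following property. Let
$\mathcal C\subset\bfR^3$ be compact and convex, let $\lambda$ be a positive
continuous function on $\bfR^3$, and let $u_0$ be smooth near $\mathcal C$
with $S[u_0]<-\lambda$ on $\mathcal C$. Then there is $u\in C^\infty(\bfR^3)$
such that $u=u_0$ near $\mathcal C$ and
\[ S[u]<-c_*\lambda\;\;\mbox{in $\bfR^3$}. \]
\end{theorem}

In particular every graph of negative scalar curvature over a closed ball in
$\bfR^3$ is part of an entire graph whose scalar curvature is bounded above
by a negative constant. We do not know whether the equation $S[u]=-1$ has an
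entire solution.

We extend a solution across one small cap at a time, by adding to it a
function of the form $\Lambda^{-2}e^{\Lambda\psi}\cos\Lambda\theta$ with
$\Lambda$ large. The size of the cap does not depend on the solution. The
difficulty in dimension three is that the level sets of $u$ are surfaces, so
that steep parts of the graph meet the obstruction found by Efimov. It shows
up in two families of curves, which we call {\em flat lines}. Along them
the added function cancels the curvature already present, and $S$ has no
useful upper bound. Both families can be removed by a local modification
which oscillates along the curve. This has no counterpart for $n=2$.

Several of the tools are borrowed. Exhaustion by caps is the bumping method
of Grauert \cite{Gr}. The oscillation in Lemma \ref{lem-osc} is a
Nash--Kuiper corrugation, the basic step of Gromov's convex integration
\cite{G}, written with Bessel functions as in \cite{BJLT,CDS}. Logarithmic
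cutoffs like the one in Section \ref{sec-T} are used for open differential
relations by B\"ar and Hanke \cite{BH}. The proofs below do not depend on
results from these works.

Section \ref{sec-F} collects the formulas we need. In Section \ref{sec-L} we
prove two lemmas for removing flat lines. Section \ref{sec-S} treats the
region where the added function dominates, and Section \ref{sec-T} the thin
layer in which it is switched on. The two theorems are proved in Section
\ref{sec-P}.

\section{Formulas for the scalar curvature}\label{sec-F}

From now on $n=3$. We write $D^2$ for the Euclidean Hessian. Products of
one-forms are symmetric products, so that
$2\,dx_1dx_2=dx_1\otimes dx_2+dx_2\otimes dx_1$.

\subsection{Graphs}
Let
\[ W=\sqrt{1+|Du|^2},\qquad g=I+Du\otimes Du,\qquad \gamma=Wg . \]
The principal curvatures are the eigenvalues of $A=D^2u$ with respect to
$\gamma$. Thus $S[u]=Q(A)$, where $Q$ is the second elementary symmetric
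function of the eigenvalues with respect to $\gamma$. This is a quadratic
form in $A$ whose coefficients depend smoothly on $Du$.

Let $A^*=\{A^{ij}\}$ be the cofactor matrix of $A$, regarded as a bilinear
form on covectors. Since $\det g=W^2$,
\begin{equation}\label{F10}
W^4S[u]=\sum g_{ij}A^{ij}=\sum_k A^*(dx_k,dx_k)+A^*(Du,Du).
\end{equation}
Here the components may be taken in any coframe of determinant $\pm1$.

Next let $e$ be a $\gamma$-unit vector, $e^\flat=\gamma(e,\cdot)$, and
$Ae=A(e,\cdot)$. Put
\[ B=\big(A+A(e,e)\gamma\big)\big|_{e^\perp}. \]
Expanding in a $\gamma$-orthonormal basis containing $e$ gives
\begin{equation}\label{F20}
Q(A)=\det B-|Ae|^2 ,
\end{equation}
where the determinant and the norm refer to $\gamma$. If we add to $A$ a form
$H$ with $H(e,\cdot)=0$, then $B$ becomes $B+H$ and $Ae$ is unchanged. If we
add $2\ell e^\flat$, where $\ell$ is a covector with $\ell(e)=0$, then $B$ is
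unchanged and $Ae$ becomes $Ae+\ell$.

\subsection{Adapted coordinates}\label{sec-FA}
Given $\tau\ge1$, $0<\delta\le1$ and $|\psi_0|\le1$, set
\begin{equation}\label{F30}
\psi=x_2+\frac\delta2x_1^2+\psi_0,\qquad
\theta=x_3-\tau\Big(x_1x_2+\frac\delta3x_1^3\Big).
\end{equation}
Then $(\psi,\theta,x_1)$ are global coordinates with Jacobian $\pm1$. The
third coordinate vector field is $E=(1,-\delta x_1,\tau x_2)$, and
\begin{equation}\label{F40}
D^2\psi=\delta\,dx_1^2,\qquad D^2\theta=-2\tau\,dx_1d\psi .
\end{equation}
On the cube $\cB=\{|x_1|,|x_2|,|x_3|\le1/\tau\}$ we have
\begin{equation}\label{F50}
1\le|E|^2\le3,\qquad |D\psi|\le2,\qquad |D\theta|^2\le6,\qquad|\theta|\le3 .
\end{equation}
Geometrically, the level surfaces of $\theta$ have Gauss curvature
$-\tau^2/|D\theta|^4$, and the integral curves of $E$ are asymptotic lines on
them.

\section{Removal of flat lines}\label{sec-L}

A flat line is removed in two steps. The first confines the bad set to an
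arbitrarily thin tube, and the second corrects the curvature inside the tube.
For $z=z_1+iz_2$, $r=|z|$ and $0<\ep\le1$, let
\[ \rho_\ep=r\,(r^2+\ep^2)^{-3/4}. \]
Note that
\begin{equation}\label{L10}
\rho_\ep\ge\tfrac14\;\;\mbox{for $\ep/2\le r\le1$}.
\end{equation}

\begin{lemma}\label{lem-pl}
Given $C_0$, there are $c_1,r_0\in(0,1)$ and $\zeta\in C_0^\infty(\{r<1\})$,
equal to a positive constant for $r\le r_0$, with the following property. Let
$\omega\in\bfC$, $|\omega|=1$, and let $N$ and $\cM(z)$ be symmetric
$2\times2$ matrices such that, for $r\le1$,
\[ |N|\le C_0,\qquad
\big|\cM-\tfrac16D^2\re(\omega z^3)\big|\le C_0r^2,\qquad
\det\cM\le-r^2/C_0 . \]
Then the functions
\[ f_\ep=\zeta(z)\re(\omega z^3)(r^2+\ep^2)^{-3/4} \]
satisfy $|f_\ep|+|Df_\ep|\le\frac1{10}$, $|D^2f_\ep|\le\rho_\ep/c_1$ and
\begin{equation}\label{L20}
\det\Big(\cM+\chi\Big(D^2f_\ep+\frac{\partial f_\ep}{\partial z_1}N\Big)\Big)
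\le-c_1(r+\chi\rho_\ep)^2
\end{equation}
for all $r\le1$, $0<\ep\le1$ and $0\le\chi\le1$.
\end{lemma}

\begin{proof}
Write $\omega z^3=r^3e^{i\varphi}$. In the polar frame, the Hessian of a
function $p(r)\cos\varphi$ is
\begin{equation}\label{L30}
\begin{bmatrix}k_1\cos\varphi&-k_2\sin\varphi\\
-k_2\sin\varphi&-k_3\cos\varphi\end{bmatrix},
\end{equation}
where $k_1=p''$, $k_2=3(p/r)'$ and $k_3=9p/r^2-p'/r$. For $p=r^3/6$ all three
coefficients equal $r$. For $p=r^2\rho_\ep$ and $y=r^2/(r^2+\ep^2)$ we find
\begin{equation}\label{L40}
k_1=\big(\tfrac34+\tfrac{21}4(1-y)^2\big)\rho_\ep,\quad
k_2=\big(6-\tfrac92y\big)\rho_\ep,\quad
k_3=\big(6+\tfrac32y\big)\rho_\ep .
\end{equation}
These lie between $\frac34\rho_\ep$ and $8\rho_\ep$.

Let $f=r^2\rho_\ep\cos\varphi$ and $0\le\nu\le1$. It follows that the Hessian
of $\frac16\re(\omega z^3)+\nu f$ has norm at most $C(r+\nu\rho_\ep)$ and
determinant at most $-\frac12(r+\nu\rho_\ep)^2$. Since $|Df|\le Cr\rho_\ep$,
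the matrix $\cM+\nu(D^2f+f_{z_1}N)$ differs from this Hessian by
$O\big(r(r+\nu\rho_\ep)\big)$. Its determinant is therefore at most
$-\frac14(r+\nu\rho_\ep)^2$ for $r\le r_0$, where $r_0$ depends only on $C_0$.

Take $\zeta=\nu_0\zeta_0$, where $\zeta_0$ is a cutoff function equal to $1$
for $r\le r_0$. For $r_0\le r\le1$, the function $\zeta_0f$ is bounded in
$C^2$, $\rho_\ep$ is bounded above and below, and $\det\cM\le-r_0^2/C_0$, all
uniformly in $\ep$. The lemma follows on choosing first $\nu_0$ and then $c_1$
small.
\end{proof}

\begin{lemma}\label{lem-osc}
Let $K\subset\bfR^3$ be compact, $\Omega\subset\bfR^3$ open,
$K_0\subset\Omega$ compact, and $\lambda$ a positive continuous function. Let
$v_\ep$ be smooth functions, defined near $K\cup\Omega$, such that
\[ v_\ep=v+\re(hz^3)(|z|^2+\ep^2)^{-3/4}\;\;\mbox{in $\Omega$}. \]
Here $v$ is real, $h$ and $z=z_1+iz_2$ are complex, all three are smooth and
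independent of $\ep$, and
\[ h\ne0,\qquad dx_1\wedge dz_1\wedge dz_2\ne0\;\;\mbox{in $\Omega$}. \]
Suppose that for all small $\ep$
\begin{equation}\label{L50}
S[v_\ep]\le-2\lambda\;\;\mbox{on $K\setminus\big(K_0\cap\{|z|\le\ep/2\}\big)$}.
\end{equation}
Then there are $w_\ep\in C_0^\infty(\Omega)$, tending to zero in $C^1$, such
that $S[v_\ep+w_\ep]<-\lambda$ on $K$ for all small $\ep$.
\end{lemma}

\begin{proof}
Let $A$, $\gamma$ and $Q$ be those of $v$, and let $\Gamma=\{z=0\}$. Let $e$
be the $\gamma$-unit vector field with $dz(e)=0$ and $k:=dx_1(e)>0$. Fix a
compact neighborhood $K_1\subset\Omega$ of $K_0$. On $K_1\cap\{|z|\le\ep\}$,
\begin{equation}\label{L60}
Dv_\ep=Dv+O(\ep^{1/2}),\qquad D^2v_\ep=A+H+O(\ep^{1/2}),
\end{equation}
where $H$ is obtained by differentiating $v_\ep-v$ twice in $z$ with $h$
frozen. By \eqref{L30} and \eqref{L40}, there is $c>0$ such that
\begin{equation}\label{L70}
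H(e,\cdot)=0,\qquad Q(H)\le-c|H|^2,\qquad |H|\ge c\,\ep^{-3/2}|z| .
\end{equation}
In particular $Q(A+H)\le C_1$ for a constant $C_1$ independent of $\ep$.

Choose $y_1$, $y_2$ and $t-x_1$ to be linear combinations of $z_1,z_2$ with
smooth coefficients, such that on $\Gamma$ the forms $dy_1,dy_2$ are
$\gamma$-orthonormal and $dt=k\,e^\flat$. Let $b=b_1+ib_2$ be a smooth
function with
\[ Ae=b_1dy_1+b_2dy_2+A(e,e)e^\flat\;\;\mbox{on $\Gamma$}. \]
As $\Gamma$ is one-dimensional, there is $p\in\bfC\setminus b(\Gamma)$ with
$4|p||b|<\lambda$ on $K_1$.

Recall that the Bessel function
$J_0(\alpha)=\frac1{2\pi}\int_0^{2\pi}e^{i\alpha\cos\sigma}d\sigma$ decreases
from $1$ to $0$ on an interval $[0,\alpha_*]$. For a smooth function
$\alpha:\Omega\to[0,\alpha_*)$ supported in $K_1$, put
\[ \ell(x,\sigma)=\ell_1+i\ell_2
=(b-p)\Big(\frac{e^{i\alpha\cos\sigma}}{J_0(\alpha)}-1\Big). \]
This is periodic in $\sigma$ with mean zero, it vanishes outside $K_1$, and
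\[ |b+\ell|\ge\frac{|b-p|}{J_0(\alpha)}-|p|\ge|b|-2|p| . \]
Taking $\alpha$ close enough to $\alpha_*$ on $K_0$, we obtain
\begin{equation}\label{L80}
\begin{aligned}
|b|^2-|b+\ell|^2&<\lambda&&\mbox{on $\Gamma\cap K_1$},\\
|b|^2-|b+\ell|^2&<-\lambda-C_1&&\mbox{on $\Gamma\cap K_0$}.
\end{aligned}
\end{equation}
With $\zeta_0\in C_0^\infty(\{|z|<1\})$ equal to $1$ near $0$, define
\[ w_\ep=\frac\ep k\,\zeta_0\Big(\frac z\ep\Big)
\sum_{i=1}^2y_i\int_0^{t/\ep}\ell_i(x,\sigma)\,d\sigma . \]
Then $w_\ep$ is supported in $K_1\cap\{|z|\le\ep\}$, its gradient is
$O(\ep)$, and its Hessian is $O(1)$. At points where $|z|=o(\ep)$,
\begin{equation}\label{L90}
D^2w_\ep=2\sum_i\ell_i(x,t/\ep)\,dy_i\,e^\flat+o(1).
\end{equation}

Suppose that $S[v_\ep+w_\ep]\ge-\lambda$ at points $x^\ep\in K$, for a
sequence $\ep\to0$. By \eqref{L50} these points lie in
$K_1\cap\{|z|\le\ep\}$, so we may assume that
$x^\ep\to x\in\Gamma\cap K_1$. The forms $H(x^\ep)$ are bounded, for
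otherwise \eqref{L60} and \eqref{L70} would give $S[v_\ep+w_\ep]\to-\infty$
along a subsequence. Hence $|z(x^\ep)|=o(\ep)$ by \eqref{L70}. We may also
assume that $H(x^\ep)$ converges and that $t(x^\ep)/\ep\to\sigma$ modulo
$2\pi$. From \eqref{F20} and \eqref{L90},
\[ \lim S[v_\ep+w_\ep](x^\ep)
=\lim S[v_\ep](x^\ep)+|b(x)|^2-|b(x)+\ell(x,\sigma)|^2 . \]
The limit on the right is at most $C_1$, and by \eqref{L50} it is at most
$-2\lambda(x)$ if $x\notin K_0$. In both cases \eqref{L80} shows that the
right hand side is less than $-\lambda(x)$, a contradiction.
\end{proof}

\section{Estimates for steep graphs}\label{sec-S}

We use the notation of subsection \ref{sec-FA}. Fix an arbitrary function
$u\in C^\infty(\bfR^3)$ and let
\begin{equation}\label{S10}
v=u+\Lambda^{-2}e^{\Lambda\psi}\cos\Lambda\theta .
\end{equation}
The constants denoted by $C$ or implied in $O(\cdot)$ may depend on $u$,
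$\tau$ and $\delta$, but not on $\Lambda$ or $\ep$. We write $o(1)$ for
quantities that tend to zero uniformly as $\Lambda\to\infty$. It is essential
that the constant in the next proposition does not depend on $u$.

\begin{proposition}\label{prop-S}
There is an absolute constant $c_2>0$ with the following property. For some
$T>0$ and all large $\Lambda$ there is $\tilde v\in C^\infty(\bfR^3)$ such
that $\tilde v=v$ where $\Lambda\psi<\log\Lambda$, and
\[ S[\tilde v]\le-c_2\tau^2\;\;\mbox{on $\cB\cap\{\Lambda\psi\ge T\}$}. \]
\end{proposition}

We first estimate $S[v]$. Put
\[ m=e^{\Lambda\psi},\qquad a=m/\Lambda,\qquad \vt=\Lambda\theta,\qquad
q=Du(E), \]
\[ \cP=|E|^2m^2+(qm-\tau a^2\sin\vt)^2+\delta ma^3\cos^2\vt . \]

\begin{lemma}\label{lem-S1}
If $T$ and $\Lambda$ are large, then
\[ (1+|Dv|^2)^2S[v]\le-\tfrac12\cP\;\;
\mbox{on $\cB\cap\{\Lambda\psi\ge T\}$}. \]
\end{lemma}

\begin{proof}
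In the coframe $(d\psi,d\theta,dx_1)$ write $Dv=(p,q)$ and
$A=D^2v=\left[\begin{smallmatrix}A'&b\\ b^T&\mu\end{smallmatrix}\right]$,
where $A'$ is $2\times2$. By \eqref{F40},
\[ p=a(\cos\vt,-\sin\vt)+O(1),\qquad
A'=m\begin{bmatrix}\cos\vt&-\sin\vt\\-\sin\vt&-\cos\vt\end{bmatrix}+O(1), \]
\[ b=(\tau a\sin\vt,0)+O(1),\qquad \mu=\delta a\cos\vt+O(1). \]
Note that $m\ge\max\{1,a\}$. The cofactor $A^{33}=\det A'$ equals
$-m^2+O(m)$, and all other cofactors are $O(m+ma)$. Hence
\[ \sum_kA^*(dx_k,dx_k)=-|E|^2m^2+O(m+ma). \]
With $V=(-p_2,p_1)=a(\sin\vt,\cos\vt)+O(1)$ we have
\[ A^*(Dv,Dv)=\mu A'(V,V)-(b\cdot V)^2+q^2\det A'-2q\,b\cdot(\adj A')p , \]
and
\[ \begin{aligned}
\mu A'(V,V)&=-\delta ma^3\cos^2\vt+O(m+ma+ma^2|\cos\vt|),\\
(b\cdot V)^2&=\tau^2a^4\sin^2\vt+O(1+a^3+a^4\cos^2\vt),\\
b\cdot(\adj A')p&=-\tau ma^2\sin\vt+O(m+ma).
\end{aligned} \]
Therefore, by \eqref{F10},
\[ (1+|Dv|^2)^2S[v]=-\cP+O\big(m+ma+a^3+ma^2|\cos\vt|+a^4\cos^2\vt\big). \]

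Let $\mathcal N=m^2+a^4+ma^3\cos^2\vt$. Using $m=\Lambda a$, we see that the
five error terms are bounded by $\mathcal N$ times $m^{-1}$, $\Lambda^{-1}$,
$\Lambda^{-1}$, $\Lambda^{-1/2}$ and $\Lambda^{-1}$ respectively. Moreover
$a^4\sin^2\vt\le C\cP$ and $a^4\cos^2\vt\le C\cP$, so that
$\mathcal N\le C\cP$. Since $m\ge e^T$, the lemma follows.
\end{proof}

By \eqref{F50}, $(1+|Dv|^2)^{1/2}\le C+5a$ on $\cB$. Also $\cP\ge e^{2T}$,
and we may assume $e^{2T}\ge\tau^2C^4$. So Lemma \ref{lem-S1} gives
$S[v]\le-c\tau^2$, with $c>0$ absolute, wherever $\cP\ge10^{-4}\tau^2a^4$.
We call the remaining points of $\cB\cap\{\Lambda\psi\ge T\}$
{\em exceptional}. In terms of
\[ \sigma=\Lambda\psi-2\log\Lambda \]
they are the points where
\begin{equation}\label{S20}
|E|^2e^{-2\sigma}+(qe^{-\sigma}-\tau\sin\vt)^2+\delta\Lambda\cos^2\vt
<10^{-4}\tau^2 .
\end{equation}
At such a point $\sigma$ is bounded, and $\theta$ is within
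$O(\Lambda^{-3/2})$ of one of the numbers
$\theta_j=(j+\frac12)\pi/\Lambda$ with $|\theta_j|\le4$.

Near these points the graph is almost vertical, and we write it as a graph in
the $x_3$ direction. Fix $j$, and let
\[ L=\sqrt\Lambda,\qquad\vs=\sin\Lambda\theta_j=\pm1 . \]
Regard $u$ as a function of $(\psi,\theta,x_1)$. On the space of the variables
$(x_1,x_2,x_4)$ we use the coordinates $(\psi,y,x_1)$ and their rescaling
$(\sigma,\eta,x_1)$, where
\[ y=x_4-u(\psi,\theta_j,x_1),\qquad \eta=Ly . \]
The relation $\theta=\theta_j+L^{-3}Y(\sigma,\eta,x_1)$ defines the graph of
the function
\begin{equation}\label{S30}
x_3=F=\theta_j+\tau\Big(x_1x_2+\frac\delta3x_1^3\Big)+L^{-3}Y .
\end{equation}
The equation $x_4=v$ becomes
\[ \eta=L\big(u(\psi,\theta_j+L^{-3}Y,x_1)-u(\psi,\theta_j,x_1)\big)
-\vs e^\sigma L\sin(Y/L). \]
By the implicit function theorem, the graph of $v$ is therefore given by
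\eqref{S30} with $Y=Y^0$, where
\begin{equation}\label{S40}
Y^0=-\vs e^{-\sigma}\eta+o(1)
\end{equation}
in $C^2$ on bounded sets of $(\sigma,\eta,x_1)$, uniformly in $j$.

For the rest of this section $q$, $E$ and $D\theta$ are evaluated at the point
with coordinates $(0,\theta_j,x_1)$. On bounded sets of $(\sigma,Y,x_1)$ this
changes them by $o(1)$. Let $P^2=|E|^2+q^2$.

\begin{lemma}\label{lem-S2}
On bounded sets of $(\sigma,\eta,x_1)$, and for functions $Y$ with uniformly
bounded first derivatives,
\[ \begin{aligned}
|D\theta|^4S[F]={}&Y_{\sigma\sigma}(P^2Y_{\eta\eta}+\delta Y_\sigma)
-\Big(PY_{\sigma\eta}-\frac{\tau q}P\Big)^2-\frac{\tau^2|E|^2}{P^2}\\
&+o(1)(1+|D^2Y|)^2 .
\end{aligned} \]
Here the derivatives of $Y$ are taken in $(\sigma,\eta,x_1)$.
\end{lemma}

\begin{proof}
The coframe $(d\psi,dy,dx_1)$ has determinant $\pm1$, and $D^2y=O(1)$. By
\eqref{F40}, the matrix of $D^2F$ in this coframe is
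\[ \begin{bmatrix}
LY_{\sigma\sigma}&Y_{\sigma\eta}&\tau\\
Y_{\sigma\eta}&L^{-1}Y_{\eta\eta}&0\\
\tau&0&L^{-1}\delta Y_\sigma\end{bmatrix}, \]
up to errors $O(L^{-1})(1+|D^2Y|)$ in the first row and column and
$O(L^{-2})(1+|D^2Y|)$ elsewhere. So, up to $O(L^{-1})(1+|D^2Y|)^2$, its
cofactors are $A^{1i}=0$ and
\[ A^{22}=\delta Y_{\sigma\sigma}Y_\sigma-\tau^2,\quad
A^{23}=\tau Y_{\sigma\eta},\quad
A^{33}=Y_{\sigma\sigma}Y_{\eta\eta}-Y_{\sigma\eta}^2 . \]
The induced metric is bounded. Up to $o(1)$ it satisfies $g_{22}=1$,
$g_{23}=q$ and $g_{33}=P^2$, while $1+|DF|^2=|D\theta|^2$. Now apply
\eqref{F10} and complete the square.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-S}]
Fix $j$ with $|\theta_j|\le4$. Where $\vs q>0$, define $z=z_1+iz_2$ and $Z$ by
\[ e^{-z_1}=\frac{P^2e^{-\sigma}}{\tau|q|},\qquad
z_2=\frac{\sqrt\delta}P\,\eta,\qquad
Y=-\vs\frac{\tau|q|}{P\sqrt\delta}\,Z . \]
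We work in the region where $|z|\le1$, $\vs q\ge1$ and $|x_1|\le2$. There
$(\sigma,\eta,x_1)$ is bounded, and Lemma \ref{lem-S2} reads
\begin{equation}\label{S50}
\begin{aligned}
|D\theta|^4S[F]={}&\frac{\tau^2q^2}{P^2}
\det\begin{bmatrix}Z_{11}&Z_{12}+1\\Z_{12}+1&Z_{22}+Z_1\end{bmatrix}
-\frac{\tau^2|E|^2}{P^2}\\
&+o(1)(1+|D^2Y|)^2,
\end{aligned}
\end{equation}
with subscripts denoting derivatives in $z_1,z_2$. By \eqref{S40}, $Y^0$
corresponds to $Z^0=e^{-z_1}z_2+o(1)$. For $Z=e^{-z_1}z_2$ the matrix in
\eqref{S50} is
\[ \cM=\begin{bmatrix}e^{-z_1}z_2&1-e^{-z_1}\\
1-e^{-z_1}&-e^{-z_1}z_2\end{bmatrix}. \]
Lemma \ref{lem-pl} applies with $\omega=-i$, $N=\mathrm{diag}(0,1)$ and an
absolute $C_0$.

Let
\[ K=\{|z|\le1,\ \vs q\ge1,\ |x_1|\le1/\tau,\ |x_2|\le1/\tau\}. \]
Every exceptional point near $\theta=\theta_j$ corresponds to a point of $K$.
Indeed, for large $\Lambda$, \eqref{S20} gives $e^{-\sigma}<\tau/100$ and
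$|\vs qe^{-\sigma}-\tau|<\tau/50$. Hence $\vs q>98$ and $|z_1|<1/10$. Also
$\eta=Le^\sigma\cos\vt+o(1)$, so \eqref{S20} gives $|z_2|<1/10$.

Let $\chi=\chi_1(\vs q)\chi_2(x_1)$, where $\chi_1,\chi_2$ are fixed cutoff
functions. We take $\chi$ supported in $\{\vs q>1,\ |x_1|<2\}$ and equal to
$1$ where $\vs q\ge2$ and $|x_1|\le1$. Let $F_\ep$ be the function \eqref{S30}
that corresponds to
\[ Z=Z^0+\chi f_\ep(z). \]
The corresponding $Y$ satisfies $|DY|\le C$ and
$|D^2Y|\le C(1+\chi\rho_\ep)$. On $K$ we have $1\le|E|^2\le4$ and
$|D\theta|^2\le7$. So \eqref{S50} and \eqref{L20} give, uniformly in $\ep$,
\[ |D\theta|^4S[F_\ep]\le-\frac{c_1}5\tau^2\chi^2\rho_\ep^2
-\frac{\tau^2|E|^2}{P^2}+o(1)(1+\chi\rho_\ep)^2\;\;\mbox{on $K$}. \]
If $\vs q\le3$, then $|E|^2/P^2\ge1/10$. If $\vs q\ge3$ and $|z|\ge\ep/2$,
then $\chi\rho_\ep\ge1/4$ by \eqref{L10}. Thus there is an absolute $c>0$ such
that, for large $\Lambda$ and all $\ep$,
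\[ S[F_\ep]\le-2c\tau^2\;\;
\mbox{on $K\setminus\{\vs q\ge3,\ |z|\le\ep/2\}$}. \]

Fix such a $\Lambda$. We apply Lemma \ref{lem-osc} in the variables
$(x_1,x_2,x_4)$, with
\[ \Omega=\{|z|<r_0,\ \chi>0\},\qquad
K_0=K\cap\{|z|\le r_0/2,\ \vs q\ge3\}. \]
For small $\ep$ we obtain $\tilde F=F_\ep+w_\ep$ with
$S[\tilde F]<-c\tau^2$ on $K$.

Since $Z_2\ge e^{-1}-\frac1{10}-o(1)>0$ and $w_\ep\to0$ in $C^1$, the
derivative $\partial\tilde F/\partial x_4$ does not vanish if $\ep$ is small.
The modification has compact support. So for fixed $(x_1,x_2)$ it replaces a
monotone arc in the $(x_3,x_4)$ plane by another monotone arc with the same
ends. The new hypersurface is therefore still a smooth graph over
$(x_1,x_2,x_3)$.

The modification takes place where $\theta=\theta_j+O(\Lambda^{-3/2})$ and
$\Lambda\psi=2\log\Lambda+O(1)$. We can thus carry it out independently for
all $j$ with $|\theta_j|\le4$; let $\tilde v$ be the resulting function. A
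point of its graph over $\cB\cap\{\Lambda\psi\ge T\}$ either corresponds to a
point of one of the sets $K$, or is unmodified and not exceptional. In both
cases $S[\tilde v]\le-c_2\tau^2$ with $c_2$ absolute.
\end{proof}

\section{Extension across a cap}\label{sec-T}

We keep the notation of subsection \ref{sec-FA}.

\begin{proposition}\label{prop-T}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let
$K\subset\bfR^3$ be a compact set such that $K\cap\{\psi\ge0\}$ lies in the
interior of $\cB$. Let $\lambda$ be positive and continuous with
$\lambda<c_2\tau^2$ on $\cB$, and let $u\in C^\infty(\bfR^3)$ satisfy
\[ S[u]<-\lambda\;\;\mbox{on $K\cap\{\psi\le0\}$}. \]
Then for every $d>0$ there is $\tilde u\in C^\infty(\bfR^3)$, equal to $u$
outside $\cB$, such that
\[ S[\tilde u]<-c_0\lambda\;\;\mbox{on $K$},\qquad
S[\tilde u]<-\lambda\;\;\mbox{on $K\cap\{|\psi|\ge d\}$}. \]
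\end{proposition}

Let $V$ be a compact neighborhood of $K\cap\{\psi=0\}$, contained in the
interior of $\cB$, on which $S[u]<-\lambda$. Let $A$ and $\gamma$ be those of
$u$, let $e$ be the $\gamma$-unit vector field in the direction of $E$, and
let $B$ be as in \eqref{F20}. We identify quadratic forms on $e^\perp$ with
quadratic forms in $d\psi$ and $d\theta$. The first step is to choose a
conformal structure on $e^\perp$ adapted to $B$.

\begin{lemma}\label{lem-T}
There are smooth functions $\alpha,\beta:V\to\bfC$ and $k,t:V\to\bfR$, with
$\re\alpha>0$ and $k>0$, such that the form $\phi=\alpha\,d\psi+i\,d\theta$
satisfies
\begin{equation}\label{T10}
\det\big(B+\re(\beta'\phi^2)\big)=t^2-k^2|\beta+\beta'|^2\;\;
\mbox{for all $\beta'\in\bfC$}.
\end{equation}
Moreover:

{\rm(i)} where $|Ae|^2\le\frac34\lambda$, we have $t=0$,
$B=\re(\beta\phi^2)$ and $k^2|\beta|^2>\frac14\lambda$;

{\rm(ii)} where $|Ae|^2\ge\frac14\lambda$, we have
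$t^2-|Ae|^2<-\frac18\lambda$.
\end{lemma}

\begin{proof}
We claim that there is a smooth field $G$ of positive definite symmetric
endomorphisms of $e^\perp$, with $\det G=1$, such that $t=\frac12\tr(GB)$
satisfies
\begin{equation}\label{T20}
t^2<\max\{\det B,0\}+\tfrac18\lambda,\qquad
t=0\;\;\mbox{where $\det B\le-\tfrac14\lambda$}.
\end{equation}
On $\{\det B<0\}$ we can take $G=|\det B|^{1/2}(B^2)^{-1/2}$, for which $t=0$.
At a point where $\det B\ge0$, the infimum of $t^2$ over all $G$ is $\det B$,
so a suitable $G$ exists near that point. The conditions \eqref{T20} are
convex in $G$, and a convex combination of positive matrices of determinant
$1$ has determinant at least $1$. We may therefore patch by a partition of
unity and then normalize, which does not increase $|t|$. This proves the
claim.

There is a unique $\alpha$ with $\re\alpha>0$ for which $G^{-1}$ is a multiple
of $\phi\bar\phi$. Then $B=tG^{-1}+\re(\beta\phi^2)$ for a smooth function
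$\beta$, and \eqref{T10} follows. Finally, (i) and (ii) follow from
\eqref{T20} and the inequality $\det B-|Ae|^2<-\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-T}]
Let $\nu>0$ be small and $T_1$ large, and put $T_2=T_1e^{1/\nu}$. Let
$\zeta_*:\bfR\to[0,1]$ be a fixed smooth function, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[ \Phi(x,s)=\begin{cases}
\alpha s,&s\le T_1,\\
s\big[\alpha+(1-\alpha)\zeta_*\big(\nu\log(s/T_1)\big)\big],&s\ge T_1,
\end{cases} \]
\[ U(x,s)=\zeta_*(s+T_1+1)\,e^{\Phi(x,s)},\qquad
w=\Lambda^{-2}\re\big(U(x,\Lambda\psi)\,e^{i\Lambda\theta}\big). \]
Then $w=0$ for $\Lambda\psi\le-T_1-1$, and $u+w$ is the function \eqref{S10}
for $\Lambda\psi\ge T_2$. We fix $\nu$ so small that $\Phi_s$ stays in a
compact subset of the right half-plane which does not depend on $T_1$. Note
also that $\Phi_{ss}=O(1/s)$ for $s\ge T_1$.

Once $T_1$ has been fixed below, we take $T\ge T_2$ as in Proposition
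\ref{prop-S} and let $\Lambda\to\infty$. For large $\Lambda$ the set
\[ K'=K\cap\{-T_1-1\le\Lambda\psi\le T\} \]
lies in the interior of $V$. On $K'$, with $s=\Lambda\psi$, we have $Dw=o(1)$
and $D^2w=H+o(1)$, where
\[ H=\re\big[e^{i\Lambda\theta}
(U_{ss}\,d\psi^2+2iU_s\,d\psi\,d\theta-U\,d\theta^2)\big]. \]
Thus by \eqref{F20},
\begin{equation}\label{T30}
S[u+w]=\det(B+H)-|Ae|^2+o(1).
\end{equation}

For $s\le-T_1$, the form $H$ is exponentially small in $T_1$. For $s\ge T_1$,
\[ H=\re\big[e^{\Phi+i\Lambda\theta}
\big((\Phi_s\,d\psi+i\,d\theta)^2+\Phi_{ss}\,d\psi^2\big)\big], \]
so if $T_1$ is large then $\det H\le-c|H|^2$ and $|H|\ge ce^{cs}$, with $c>0$
independent of $T_1$. Hence if $T_1$, and then $\Lambda$, are large,
\begin{equation}\label{T40}
S[u+w]<-\lambda\;\;\mbox{on $K'\cap\{|s|\ge T_1\}$}.
\end{equation}

For $|s|\le T_1$ we have $H=\re(\mathcal E\phi^2)$, where
$\mathcal E=e^{\Lambda(\alpha\psi+i\theta)}$. By \eqref{T10} and \eqref{T30},
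\begin{equation}\label{T50}
S[u+w]=t^2-k^2|\beta+\mathcal E|^2-|Ae|^2+o(1).
\end{equation}
Let $\mathcal T$ be the set of points of $V$ at which
$|Ae|^2\le\frac34\lambda$ and
\[ \mathcal E=-\beta e^z\;\;\mbox{for some $z$ with $|z|\le1$}. \]
This defines a smooth function $z$ on $\mathcal T$. By Lemma \ref{lem-T}(i),
$|\beta|$ is bounded above and below on $\mathcal T$, so we can fix $T_1$ so
large that $\mathcal T\subset\{|s|<T_1\}$.

Outside $\mathcal T$, either Lemma \ref{lem-T}(ii) applies, or (i) applies
and $|\beta+\mathcal E|\ge\frac12|\beta|$. So \eqref{T40} and \eqref{T50} give
\begin{equation}\label{T60}
S[u+w]<-\tfrac1{20}\lambda\;\;\mbox{on $K'\setminus\mathcal T$}.
\end{equation}

On $\mathcal T$ we have $dz=\Lambda\phi+O(1)$ and $D^2z=O(\Lambda)$. In
particular $dx_1\wedge dz_1\wedge dz_2\ne0$. With $\omega=-\beta/|\beta|$,
\[ B+H=|\beta|\re\big(\omega(e^z-1)\phi^2\big). \]
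Let $\cM(z)$ be the matrix of the form $\re(\omega(e^z-1)\,dz^2)$ in the
variables $z_1,z_2$. Lemma \ref{lem-pl} applies with $N=0$ and an absolute
$C_0$. Choose a smooth $\chi:V\to[0,1]$, independent of $\Lambda$, supported
in $\{|Ae|^2<\frac34\lambda\}$ and equal to $1$ on
$\{|Ae|^2\le\frac12\lambda\}$. Put
\[ v_\ep=u+w+\Lambda^{-2}\chi|\beta|f_\ep(z), \]
the last term being zero outside $\mathcal T$.

The gradient of this term is $o(1)$. Its Hessian is $\chi|\beta|D^2f_\ep$,
with $dz$ replaced by $\phi$, up to an error $o(1)(1+\chi\rho_\ep)$. By
\eqref{F20} and \eqref{L20}, uniformly in $\ep$,
\[ \begin{aligned}
S[v_\ep]&=k^2|\beta|^2\det(\cM+\chi D^2f_\ep)-|Ae|^2+o(1)(1+\chi\rho_\ep)^2\\
&\le-\tfrac14c_1\lambda\chi^2\rho_\ep^2-|Ae|^2+o(1)(1+\chi\rho_\ep)^2
\;\;\mbox{on $\mathcal T$}.
\end{aligned} \]
If $|Ae|^2\le\frac14\lambda$ and $|z|\ge\ep/2$, then $\chi\rho_\ep\ge1/4$.
Together with \eqref{T60}, this shows that for an absolute
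$c_0\in(0,\frac1{40})$, large $\Lambda$ and all $\ep$,
\[ S[v_\ep]\le-2c_0\lambda\;\;\mbox{on }
K'\setminus\big\{x\in\mathcal T:\ |Ae|^2\le\tfrac14\lambda,\
|z|\le\ep/2\big\}. \]

Fix $\Lambda$ so large that also $T<\min\{\log\Lambda,\Lambda d\}$,
$T_1+1<\Lambda d$, and Proposition \ref{prop-S} applies. We use Lemma
\ref{lem-osc} on $K'$. We take for $\Omega$ the set of interior points of $V$
in $\mathcal T$ with $\chi>0$ and $|z|<r_0$, and
\[ K_0=\big\{x\in K'\cap\mathcal T:\ |Ae|^2\le\tfrac14\lambda,\
|z|\le r_0/2\big\}. \]
This yields a function $v_\ep+w_\ep$ on $V$ with
$S[v_\ep+w_\ep]<-c_0\lambda$ on $K'$.

This function equals $u$ for $\Lambda\psi\le-T_1-1$. For
$T_2\le\Lambda\psi<\log\Lambda$ it equals the function $\tilde v$ of
Proposition \ref{prop-S}. Continuing it by $u$ on one side and by $\tilde v$
on the other, we get a smooth function $\hat u$ near $K$. It satisfies the
required inequalities on $K$, since $c_2\tau^2>\lambda$ on $\cB$. The compact
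set $K\cap\{\Lambda\psi\ge-T_1-1\}$ lies in the interior of $\cB$. Multiplying
$\hat u-u$ by a cutoff function which equals $1$ near this set and is
supported in $\cB$ and in the domain of $\hat u$, we obtain $\tilde u-u$.
\end{proof}

\section{Existence: Proof of Theorems \ref{th2} and \ref{th1}}\label{sec-P}

Each application of Proposition \ref{prop-T} loses the factor $c_0$, but only
near one surface. We shall choose these surfaces in general position, so that
no point is affected more than three times. This gives Theorem \ref{th2} with
$c_*=c_0^3$.

We may assume that $u_0\in C^\infty(\bfR^3)$. Let
\[ \mathcal F(x)=\dist(x,\mathcal C)+\kappa|x|^2,\qquad
\Omega_t=\{\mathcal F\le t\}. \]
Choose $0<t_*<t_0$ and $\kappa>0$ so small that $\mathcal F<t_*$ on
$\mathcal C$ and $S[u_0]<-\lambda$ on $\Omega_{t_0}$.

Let $t\ge t_0$ and $\mathcal F(p)=t$. Since $\mathcal F-\kappa|x|^2$ is convex
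and $p$ is not a minimum point of $\mathcal F$, there are orthonormal
coordinates centered at $p$, and $\delta\in(0,1]$, such that
$\Omega_t\subset\{x_2\le-\delta|x|^2\}$. In these coordinates the function
$\psi^p=x_2+\frac\delta2x_1^2$ vanishes at $p$ and is negative on the rest of
$\Omega_t$. Choose $\tau\ge1$ so large that the corresponding cube $\cB^p$
satisfies
\begin{equation}\label{P10}
\lambda<c_2\tau^2,\qquad \mathcal F>\max\{t_*,t-1\}\;\;\mbox{on $\cB^p$}.
\end{equation}
By compactness there is $\eta_p\in(0,\frac12]$ such that
\begin{equation}\label{P20}
\Omega_{t+\eta_p}\cap\{\psi^p\ge-2\eta_p\}\subset\operatorname{int}\cB^p .
\end{equation}
Finitely many of the open sets $\{\psi^p>-\eta_p\}$ cover
$\{\mathcal F=t\}$. They also cover $\{|\mathcal F-t|\le\ep_t\}$, for some
$\ep_t>0$ smaller than each of the finitely many $\eta_p$.

Choose $t_0<t_1<t_2<\cdots$, tending to infinity, so that each interval
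$[t_{k-1},t_k]$ lies in one of the intervals $(t-\ep_t,t+\ep_t)$. List the
finitely many points $p$ attached to this $t$, first for $k=1$, then for
$k=2$, and so on. This gives a sequence $p_1,p_2,\dots$; let $I_k$ be the
block of indices that belongs to $k$. Put
\[ \cB_i=\cB^{p_i},\qquad\psi_i=\psi^{p_i}+\psi_{0,i},\qquad
\eta_{p_i}\le\psi_{0,i}\le2\eta_{p_i}. \]
By \eqref{P10}, the cubes $\cB_i$ form a locally finite family and avoid a
neighborhood of $\mathcal C$.

By Sard's theorem we can choose the constants $\psi_{0,i}$ one after another
so that each surface $\{\psi_i=0\}$ is transverse to all intersections of the
preceding ones. Then no point lies in four of the compact sets
$\Sigma_i=\cB_i\cap\{\psi_i=0\}$. Enlarging these sets one at a time, we find
a locally finite family of compact neighborhoods $N_i$ of $\Sigma_i$ with the
same property. Let $\omega_i:\bfR^3\to[c_0,1]$ be continuous, equal to $c_0$
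near $\Sigma_i$ and to $1$ outside $N_i$. Set $\lambda_0=\lambda$ and
$\lambda_i=\omega_i\lambda_{i-1}$. Then
\begin{equation}\label{P30}
c_0^3\lambda\le\lambda_i\le\lambda\;\;\mbox{for all $i$}.
\end{equation}

Let $K_0=\Omega_{t_0}$, and for $i\in I_k$ define
\[ K_i=\Omega_{t_k}\cap\bigcap_{l\in I_k,\ l>i}\{\psi_l\le0\}. \]
If $i$ is the last index of $I_k$, then $K_i=\Omega_{t_k}$. For all $i\ge1$,
\begin{equation}\label{P40}
K_i\cap\{\psi_i\le0\}\subset K_{i-1},\qquad
K_i\cap\{\psi_i\ge0\}\subset\operatorname{int}\cB_i .
\end{equation}
The second inclusion follows from \eqref{P20}. The first is clear unless $i$
is the first index of $I_k$. In that case it holds because the sets
$\{\psi_l>0\}$, $l\in I_k$, cover $\Omega_{t_k}\setminus\Omega_{t_{k-1}}$.

We now construct $u_i\in C^\infty(\bfR^3)$ such that
\begin{equation}\label{P50}
S[u_i]<-\lambda_i\;\;\mbox{on $K_i$},\qquad
u_i=u_{i-1}\;\;\mbox{outside $\cB_i$}.
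\end{equation}
The inequality holds for $i=0$. Suppose that $u_{i-1}$ has been found. The
operator $S$ is invariant under rigid motions of $\bfR^3$. So by \eqref{P10}
and \eqref{P40}, Proposition \ref{prop-T} applies to $u_{i-1}$, $K_i$ and
$\lambda_{i-1}$. We take $d$ so small that $\omega_i=c_0$ on
$\cB_i\cap\{|\psi_i|\le d\}$. The resulting function $u_i$ satisfies
\eqref{P50}.

Since the cubes are locally finite, the sequence $u_i$ is eventually constant
on every compact set. Its limit $u$ is smooth and equals $u_0$ near
$\mathcal C$. The sets $\Omega_{t_k}$ exhaust $\bfR^3$, so \eqref{P30} and
\eqref{P50} give $S[u]<-c_0^3\lambda$ everywhere. This proves Theorem
\ref{th2}.

To prove Theorem \ref{th1}, take $\mathcal C=\{0\}$ and $u_0=Mx_1x_2$, for
which $S[u_0](0)=-M^2$. If $M^2>\lambda(0)/c_*$, then Theorem \ref{th2},
applied with $\lambda/c_*$ in place of $\lambda$, gives
$u\in C^\infty(\bfR^3)$ with $S[u]<-\lambda$. For $n>3$, take $\lambda=1$ and
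regard $u$ as a function on $\bfR^n$ which does not depend on
$x_4,\dots,x_n$. The additional principal curvatures vanish, so \eqref{I20}
holds. \qed

\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar and B. Hanke, {\em Local flexibility for open partial
differential relations}, Comm. Pure Appl. Math. {\bf 75} (2022), 1377--1415.

\bibitem{BJLT} V. Borrelli, S. Jabrane, F. Lazarus and B. Thibert, {\em Flat
tori in three-dimensional space and convex integration}, Proc. Natl. Acad.
Sci. USA {\bf 109} (2012), 7218--7223.

\bibitem{C} S. S. Chern, {\em On the curvatures of a piece of hypersurface in
Euclidean space}, Abh. Math. Sem. Univ. Hamburg {\bf 29} (1965), 77--91.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi, Jr.,
{\em $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings},
Nonlinear Partial Differential Equations, Abel Symp. {\bf 7}, Springer, 2012,
83--116.

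\bibitem{E} N. V. Efimov, {\em Generation of singularities on surfaces of
negative curvature}, Mat. Sb. {\bf 64} (1964), 286--320.

\bibitem{El} M. F. Elbert, {\em On complete graphs with negative $r$-mean
curvature}, Proc. Amer. Math. Soc. {\bf 128} (2000), 1443--1450.

\bibitem{Fl} H. Flanders, {\em Remark on mean curvature}, J. London Math. Soc.
{\bf 41} (1966), 364--366.

\bibitem{Fo} F. Fontenele, {\em Heinz type estimates for graphs in Euclidean
space}, Proc. Amer. Math. Soc. {\bf 138} (2010), 4469--4478; arXiv:0904.0990.

\bibitem{Gr} H. Grauert, {\em On Levi's problem and the imbedding of
real-analytic manifolds}, Ann. of Math. {\bf 68} (1958), 460--472.

\bibitem{G} M. Gromov, {\em Partial Differential Relations}, Springer, 1986.

\bibitem{HV} T. Hasanis and T. Vlachos, {\em Curvature properties of
hypersurfaces}, Arch. Math. (Basel) {\bf 82} (2004), 570--576.

\bibitem{H} E. Heinz, {\em \"Uber Fl\"achen mit eineindeutiger Projektion auf
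eine Ebene, deren Kr\"ummungen durch Ungleichungen eingeschr\"ankt sind},
Math. Ann. {\bf 129} (1955), 451--454.

\bibitem{O} T. Okayasu, {\em $O(2)\times O(2)$-invariant hypersurfaces with
constant negative scalar curvature in $E^4$}, Proc. Amer. Math. Soc. {\bf 107}
(1989), 1045--1050.

\end{thebibliography}

\end{document}
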